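\documentclass[final,1p]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Path-dependent Hamilton--Jacobi equations: \\ Comparison and solvability on arbitrary compact sets of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscosity solutions of a path-dependent Hamilton--Jacobi equation that are defined through compact sets of continuous paths. The known uniqueness theorems concern one fixed family of sets of uniformly Lipschitz paths and a continuous Hamiltonian. We remove these restrictions. Comparison is proved for a semicontinuous subsolution and supersolution given on two arbitrary compact sets, when the Hamiltonian is measurable in time and satisfies an Osgood condition in the supremum norm. For solutions with one-sided Lipschitz bounds, continuity of the Hamiltonian in the path and the gradient replaces the Osgood condition. We show that a continuous solution on the whole space does not depend on the dense family used to define it. We also give a necessary and sufficient condition on a compact set for the Cauchy problem to be solvable on it for all continuous terminal data. As a consequence, the problem has a unique solution under Carath\'eodory assumptions. The proofs rest on an integral penalty functional that vanishes on a tube around the diagonal.
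\end{abstract}

\begin{keyword}
Path-dependent Hamilton--Jacobi equation \sep Viscosity solution \sep Comparison principle \sep Time-measurable Hamiltonian \sep Perron's method

\MSC[2020] 35R15 \sep 35F21 \sep 35D40
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper concerns viscosity solutions \cite{CL,CEL} of first-order Hamilton--Jacobi equations whose state variable is a continuous path and whose derivatives are coinvariant. These are the Bellman and Isaacs equations of systems with delay; see the survey \cite{GL}.

Since the path space is not locally compact, one way to define a solution is to test it separately on each member of a dense family of compact sets. The idea is due to Soner \cite{Soner}, and Lukoyanov \cite{L07,L10} brought it to path-dependent equations. The strongest uniqueness results we know for this notion are those of Gomoyunov \cite[Theorems 3.7 and 3.8]{G}. They extend theorems of Lukoyanov, of Kaise, of Hern\'andez-Hern\'andez and Kaise, and of Zhou \cite{Zhou}; see \cite[Section 3.3]{G}. In \cite{G}, the Hamiltonian is continuous and locally Lipschitz in the path for the supremum norm. Uniqueness holds among continuous solutions if the Lipschitz constant grows at most linearly in the gradient, and among solutions with a special Lipschitz property otherwise. Comparison theorems for other notions of viscosity solution can be found in \cite{BK,GP,JMWZZ}.

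Three restrictions remain in \cite{G}. First, every compact set must consist of uniformly Lipschitz paths, because their Lipschitz constant enters the penalty functional. Second, the two solutions must be defined by the same family, so different families might single out different solutions. Third, the Hamiltonian must be continuous in time. For time-measurable Hamiltonians there is a theory of minimax solutions, due to Bandini and Keller \cite{BaK} and Gomoyunov \cite{Gmm}. Whether a viscosity theory exists under Carath\'eodory assumptions is asked in \cite[Section 1.1]{Gmm}, and the use of Perron's method for viscosity solutions without continuity in time is described as unresolved in \cite[Section 1.2]{BaK}.

We remove all three restrictions. Theorem \ref{th_comp} compares a subsolution and a supersolution given on any two compact sets, for a time-measurable Hamiltonian. Theorem \ref{th_lip} shows that in the Lipschitz class of \cite{G} no Lipschitz condition on the Hamiltonian is needed. Theorem \ref{th_global} shows that the solution is independent of the family. We then turn to existence. Theorem \ref{th_solv} characterizes the compact sets on which the Cauchy problem is solvable for all continuous data, and Theorem \ref{th_wp} gives existence, uniqueness and agreement with the minimax solution under assumptions that include those of \cite{Gmm}. Non-Lipschitz sets cannot be avoided here, even for continuous Hamiltonians (Remark \ref{rem_nonlip}).

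The treatment of the supremum norm in \cite{G,BaK} is based on Zhou's smooth substitute for this norm \cite{Zhou}. We return instead to an integral penalty, as in \cite{L07}, but make it vanish on a widening tube around the diagonal. By compactness, the whole history of a maximizing pair stays close to the tube. The gradient of the penalty is non-zero only when the current difference of the paths is outside the tube, and hence almost as large as all past differences. This is the mechanism of Razumikhin's method for delay equations (see \cite{HV}). Barriers near the diagonal and Osgood-type conditions are classical in finite dimensions; cf.\ \cite{CL,CIL}. Our definition for measurable Hamiltonians is in the spirit of Ishii \cite{I85} and Lions and Perthame \cite{LP}. The two time variables are not penalized: we integrate along lines parallel to the diagonal, which is close to Kruzhkov's argument \cite{Kr}. Existence is obtained by Perron's method \cite{I87}.

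Section \ref{sec_def} contains the definitions, and Section \ref{sec_main} states and discusses the results. The tools are prepared in Section \ref{sec_tools}, and the theorems are proved in Section \ref{sec_proofs}.

\section{The equation and its viscosity solutions}
\label{sec_def}

Fix $n\in\mathbb N$, $T>0$, $h\ge0$, and put $C=C([-h,T],\R^n)$. Paths are denoted by $x,y,z$. We write $\|\cdot\|$ for the Euclidean norm, $B(R)=\{s\in\R^n:\|s\|\le R\}$, and
\[
\|x\|_t=\max_{\xi\in[-h,t]}\|x(\xi)\|,
\]
so that $\|\cdot\|_T$ is the norm of $C$. The symbols $\wedge$ and $\vee$ mean minimum and maximum, $a_+=a\vee0$, and $x(\cdot\wedge t)$ is the path stopped at $t$. By $L^1_+$ we denote the non-negative integrable functions on $[0,T]$. Compact subsets of $C$ on which solutions are considered are assumed non-empty. A mapping of $(t,x)$ is non-anticipative if it takes equal values at $(t,x)$ and $(t,y)$ whenever $\|x-y\|_t=0$.

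A functional $\psi\colon[0,T]\times C\to\R$ has $ci$-derivatives $\partial_t\psi(t,x)\in\R$ and $\nabla\psi(t,x)\in\R^n$ at $(t,x)\in[0,T)\times C$ if
\[
\psi(t+\delta,z)-\psi(t,x)=\partial_t\psi(t,x)\delta+\langle\nabla\psi(t,x),z(t+\delta)-x(t)\rangle+o(\delta),\quad\delta\to0^+,
\]
for each $z\in C$ that equals $x$ on $[-h,t]$ and is Lipschitz on $[t,T]$. It is $ci$-smooth if it is continuous and these derivatives exist and are continuous on $[0,T)\times C$. The definition implies that a $ci$-smooth functional and its derivatives are non-anticipative. Let $\cT$ be the algebra of $ci$-smooth functionals whose derivatives extend continuously to $[0,T]\times C$.

Given $H\colon[0,T]\times C\times\R^n\to\R$, we consider the equation
\begin{equation}\label{HJ}
\cH\varphi(t,x)\coloneqq\partial_t\varphi(t,x)+H\bigl(t,x,\nabla\varphi(t,x)\bigr)=0,\qquad t\in[0,T).
\end{equation}

\begin{definition}\label{def_visc}
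Let $D\subset C$ be compact. An upper semicontinuous $\varphi\colon[0,T]\times D\to\R$ is a \emph{viscosity $D$-subsolution} if $\cH\psi(t,x)\ge0$ whenever $\psi$ is $ci$-smooth and $\varphi-\psi$ attains its maximum over $[0,T]\times D$ at a point $(t,x)$ with $t<T$. A \emph{viscosity $D$-supersolution} is lower semicontinuous and satisfies $\cH\psi(t,x)\le0$ at the corresponding minima. A \emph{viscosity $D$-solution} has both properties.
\end{definition}

This is \cite[Definition 2.1]{G}, except that $D$ need not be closed under stopping, and subsolutions and supersolutions need not be continuous or non-anticipative.

For a time-measurable $H$ we need a version that ignores null sets of times. We say that $(H.1)$ holds on a compact set $D$ if the following is true.
\begin{itemize}
\item[$(H.1)$] The function $H(\cdot,x,s)$ is measurable for all $x\in D$, $s\in\R^n$. For a.e.\ $t$, the function $H(t,\cdot,\cdot)$ is continuous on $D\times\R^n$, and $H(t,x,\cdot)=H(t,y,\cdot)$ for all $x,y\in D$ with $\|x-y\|_t=0$. For every $R>0$, the function $t\mapsto\sup_{D\times B(R)}|H(t,\cdot,\cdot)|$ is integrable.
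\end{itemize}
Under this assumption we associate with $\psi\in\cT$ the continuous functionals
\[
\psi^+(t,x)=\psi(t,x)+\int_t^T\max_D\cH\psi(\xi,\cdot)\,\rd\xi,\qquad
\psi^-(t,x)=\psi(t,x)+\int_t^T\min_D\cH\psi(\xi,\cdot)\,\rd\xi .
\]

\begin{definition}\label{def_int}
An upper semicontinuous $\varphi\colon[0,T]\times D\to\R$ is an \emph{integral $D$-subsolution} if $t\mapsto\max_D(\varphi-\psi^+)(t,\cdot)$ is non-decreasing on $[0,T]$ for every $\psi\in\cT$. A lower semicontinuous $\varphi$ is an \emph{integral $D$-supersolution} if $t\mapsto\min_D(\varphi-\psi^-)(t,\cdot)$ is non-increasing on $[0,T]$ for every $\psi\in\cT$. An \emph{integral $D$-solution} has both properties. We add the words ``on $[a,T]$'' if monotonicity is required only on that interval.
\end{definition}

\begin{proposition}\label{pr_equiv}
Let $(H.1)$ hold on a compact set $D$.
\begin{itemize}
\item[\rm(i)] If $H$ is bounded on $[0,T]\times D\times B(R)$ for every $R$, then every viscosity $D$-subsolution is an integral $D$-subsolution.
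\item[\rm(ii)] If $H$ is continuous and non-anticipative on $[0,T]\times D\times\R^n$, then the two notions coincide.
\end{itemize}
The same holds for supersolutions.
\end{proposition}

A family $\cD$ of compact subsets of $C$ is \emph{dense} if its union is dense in $C$. A continuous $\varphi\colon[0,T]\times C\to\R$ is a viscosity (integral) $\cD$-subsolution if its restriction to $[0,T]\times D$ is a viscosity (integral) $D$-subsolution for each $D\in\cD$. We define $\cD$-supersolutions and $\cD$-solutions in the same way.

\section{Main results}
\label{sec_main}

The results are stated for Definition \ref{def_int}. By Proposition \ref{pr_equiv}, all of them hold for Definition \ref{def_visc} when $H$ is continuous and non-anticipative. For the comparison theorems, the boundedness in Proposition \ref{pr_equiv}(i) is enough.

Throughout, $\omega\colon[0,\infty)\to[0,\infty)$ is a fixed continuous non-decreasing function, positive on $(0,\infty)$, such that
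\begin{equation}\label{osgood}
\int_0^1\frac{\rd u}{\omega(u)}=+\infty .
\end{equation}
The basic example is $\omega(u)=u$. Our structural assumption on a compact set $D$ is the following.
\begin{itemize}
\item[$(H.2)$] For every $\eps>0$, there are $\bar r>0$ and $\ell,e\in L^1_+$ with $\int_0^Te\,\rd t\le\eps$ such that
\begin{equation}\label{struct}
H(t,x,s)-H(t,y,s)\le\ell(t)\|s\|\,\omega(\|x-y\|_t)+e(t)
\end{equation}
for a.e.\ $t$, all $s\in\R^n$, and all $x,y\in D$ with $\|x-y\|_t\le\bar r$.
\end{itemize}

\subsection{Local results}

\begin{theorem}\label{th_comp}
Let $D_1,D_2\subset C$ be arbitrary compact sets, and let $(H.1)$ and $(H.2)$ hold on $D_1\cup D_2$. Let $\varphi_1$ be an integral $D_1$-subsolution and $\varphi_2$ an integral $D_2$-supersolution of \eqref{HJ} such that $\varphi_1(T,\cdot)\le\varphi_2(T,\cdot)$ on $D_1\cap D_2$. Then
\begin{equation}\label{comp}
\varphi_1(t,x)\le\varphi_2(t,y)\quad\text{for all }t\in[0,T],\ x\in D_1,\ y\in D_2\text{ with }\|x-y\|_t=0 .
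\end{equation}
\end{theorem}

In particular, a $D$-solution is determined by its terminal values and is non-anticipative.

For $v\in\R^n$, put $z_{t,x,v}(\xi)=x(\xi\wedge t)+(\xi-t)_+v$.

\begin{theorem}\label{th_lip}
Theorem \ref{th_comp} remains true without $(H.2)$ if there is $L>0$ such that
\begin{equation}\label{lip}
\begin{aligned}
z_{t,x,v}&\in D_1,&\quad\varphi_1(t+\delta,z_{t,x,v})&\ge\varphi_1(t,x)-L\delta,\\
z_{t,y,0}&\in D_2,&\quad\varphi_2(t+\delta,z_{t,y,0})&\le\varphi_2(t,y)+L\delta
\end{aligned}
\end{equation}
for all $0\le t<t+\delta\le T$, $x\in D_1$, $y\in D_2$, $v\in B(1)$.
\end{theorem}

To describe solvability, put $H_s(t,x,q)=H(t,x,s+q)-H(t,x,s)$. We call a compact set $D$ \emph{invariant} if, for every $s\in\R^n$, the zero functional is an integral $D$-subsolution of the equation with Hamiltonian $H_s$. For a continuous non-anticipative $H$, this is a condition of Nagumo type: if a $ci$-smooth $\psi$ attains its minimum over $[0,T]\times D$ at $(t,x)$ with $t<T$, then
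\[
\partial_t\psi(t,x)+H\bigl(t,x,s+\nabla\psi(t,x)\bigr)\ge H(t,x,s)\qquad\forall s\in\R^n .
\]

\begin{theorem}\label{th_solv}
Let $(H.1)$ and $(H.2)$ hold on a compact set $D$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For every continuous $\sigma\colon D\to\R$, there is an integral $D$-solution $\varphi$ of \eqref{HJ} with $\varphi(T,\cdot)=\sigma$.
\item[\rm(b)] The set $D$ is invariant.
\end{itemize}
\end{theorem}

\subsection{Global results}

For two functionals associated with the same dense family, Theorems \ref{th_comp} and \ref{th_lip} give comparison on $[0,T]\times C$ by continuity, and the assumptions are needed only on the members of the family. In the next theorem, the two families need not have a single path in common.

\begin{theorem}\label{th_global}
Let $(H.1)$ and $(H.2)$ hold on every compact subset of $C$, and let $\cD_1$, $\cD_2$ be arbitrary dense families. If $\varphi_1$ is an integral $\cD_1$-subsolution, $\varphi_2$ is an integral $\cD_2$-supersolution, and $\varphi_1(T,\cdot)\le\varphi_2(T,\cdot)$, then $\varphi_1\le\varphi_2$ on $[0,T]\times C$. Consequently, at most one functional with given terminal values is a $\cD$-solution for some dense family $\cD$.
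\end{theorem}

For existence we add the usual condition in the gradient variable.
\begin{itemize}
\item[$(H.3)$] There is $c\in L^1_+$ such that $|H(t,x,s)-H(t,x,q)|\le c(t)(1+\|x\|_t)\|s-q\|$ for a.e.\ $t$ and all $x\in C$, $s,q\in\R^n$.
\end{itemize}
Let $Y(t,x)$ consist of the paths $y$ that equal $x$ on $[-h,t]$, are absolutely continuous on $[t,T]$, and satisfy $\|\dot y(\xi)\|\le c(\xi)(1+\|y\|_\xi)$ a.e.\ there. By a minimax solution (see \cite{GL,Gmm}) we mean a continuous non-anticipative $\varphi$ on $[0,T]\times C$ with the following property: for all $t<\tau$, $x$ and $s$, the quantity
\begin{equation}\label{minimax}
\varphi(\tau,y)-\varphi(t,x)-\int_t^\tau\bigl(\langle s,\dot y(\xi)\rangle-H(\xi,y,s)\bigr)\,\rd\xi
\end{equation}
is non-negative for some $y\in Y(t,x)$ and non-positive for some $y\in Y(t,x)$.

\begin{theorem}\label{th_wp}
Let $(H.1)$ and $(H.2)$ hold on every compact set, let $(H.3)$ hold, and let $\sigma\colon C\to\R$ be continuous. Then every compact set lies in an invariant compact set closed under stopping. Moreover, there is a continuous non-anticipative $\varphi\colon[0,T]\times C\to\R$ with $\varphi(T,\cdot)=\sigma$ and the following properties.
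\begin{itemize}
\item[\rm(i)] It is an integral $D$-solution for every invariant compact set $D$.
\item[\rm(ii)] For any compact set $D$, every integral $D$-solution with terminal values $\sigma$ is the restriction of $\varphi$.
\item[\rm(iii)] Every minimax solution with terminal values $\sigma$ equals $\varphi$.
\end{itemize}
\end{theorem}

\subsection{Remarks}

\begin{remark}
In \cite[Theorem 3.1]{G}, $H$ is continuous and
\begin{equation}\label{A2}
|H(t,x,s)-H(t,y,s)|\le L_H(1+\|s\|)\|x-y\|_t\qquad\forall x,y\in D.
\end{equation}
Then $(H.1)$ holds, and $(H.2)$ holds with $\omega(u)=u$, $\ell=L_H$, $e=L_H\bar r$. The hypotheses of \cite[Theorem 3.2]{G} imply $(H.1)$ and \eqref{lip}. Hence Theorems \ref{th_comp} and \ref{th_lip} with $D_1=D_2$ contain all the comparison and uniqueness theorems of \cite{G}. Assumption 1.1 of \cite{Gmm} consists of Carath\'eodory conditions, $(H.3)$, and \eqref{A2} on each compact set with an integrable function in place of $L_H$. Its exceptional sets of times can be chosen independent of $x,y,s$ by separability, so Theorem \ref{th_wp} applies. Thus the minimax solution constructed in \cite{Gmm} is the unique viscosity solution in the integral sense.
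\end{remark}

\begin{remark}\label{rem_nonlip}
Let $H=H(t,s)$ satisfy $(H.1)$, and let $c(t)\in[0,\infty]$ be the Lipschitz constant of $H(t,\cdot)$. We claim that a compact set with property (a) of Theorem \ref{th_solv} exists if and only if $c$ is integrable, and that its paths can be uniformly Lipschitz on $[0,T]$ only if $c$ is essentially bounded.

Sufficiency follows from Theorem \ref{th_wp}. Conversely, let $D$ be invariant. Let $v$ range over the coordinate unit vectors and their negatives, and put $m_v(t)=\max_{x\in D}\langle-v,x(t)\rangle$. Apply Lemma \ref{lem_dini} below to $H_s$, the zero functional and $\psi=\lambda\langle v,x(t)\rangle$. It shows that $m_v$ has bounded variation and that, for a.e.\ $t$,
\[
H(t,s+\lambda v)-H(t,s)\ge-\lambda m_v'(t)\qquad\forall s\in\R^n,\ \lambda>0 .
\]
Therefore $c\le\sum_v|m_v'|$ a.e., which proves both assertions.

For example, $H(t,s)=\|s\|\bigl(\|s\|\wedge(T-t)^{-1/2}\bigr)$, with $H(T,s)=\|s\|^2$, is continuous and satisfies \eqref{A2}, and $c(t)=2(T-t)^{-1/2}$. Theorem \ref{th_wp} applies to it, but property (a) fails on every set admitted in \cite{G}.
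\end{remark}

\begin{remark}
Condition \eqref{osgood} cannot be dropped from Theorem \ref{th_comp}. Let $n=1$, let $\omega$ be a bounded concave modulus of continuity violating \eqref{osgood}, and put $H=\omega(|x(t)|)s$. Then \eqref{struct} holds with $\ell=1$, $e=0$. The equation $\dot x=\omega(|x|)$ has a solution $\bar x\ne0$ that vanishes on $[-h,0]$. For both paths of $D=\{0,\bar x\}$ we have $\frac{\rd}{\rd t}\psi(t,x)=\cH\psi(t,x)$. So the functional equal to $1$ on $\bar x$ and to $0$ on the zero path is a $D$-solution. Taken as both $\varphi_1$ and $\varphi_2$, it violates \eqref{comp} at $t=0$.
\end{remark}

\begin{remark}
The factor $1+\|s\|$ in \eqref{A2} cannot be replaced by any higher power of it, even for continuous solutions and uniformly Lipschitz sets. In particular, the inequalities in \eqref{lip} cannot be omitted from Theorem \ref{th_lip}. We adapt the Cantor set construction of non-uniqueness in \cite{CL}.

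Let $n=1$ and $\alpha\in(0,1)$. Let $S\subset[0,1]$ be the symmetric Cantor set with a ratio $\vartheta$ such that $2\vartheta^{1-\alpha}<1$, and put $b(u)=(1\wedge\operatorname{dist}(u,S))^\alpha$. Summing over the gaps shows that $1/b$ is locally integrable. Hence $X(u)=\int_0^u\rd v/b(v)$ is a homeomorphism of $\R$, and $(X^{-1})'=b\circ X^{-1}$. Let $\gamma$ be the Cantor function of $S$ composed with $X^{-1}$. Put
\begin{gather*}
H(t,x,s)=\bigl(2b(x(t))s-1\bigr)_+,\\
\varphi_i(t,x)=X(x(t))+T-t+\gamma\bigl(X(x(t))+2i(T-t)\bigr),\qquad i\in\{0,1\}.
\end{gather*}
Since $H$ vanishes where $2bs\le1$, it is Lipschitz in $x(t)$ with constant $(2|s|)^{1/\alpha}$. The functionals $\varphi_0$ and $\varphi_1$ are distinct and agree at $t=T$.

Let $D_j$, $j\ge2$, be the set of $j$-Lipschitz paths with $|x(-h)|\le j$. Continue $x\in D_j$ after $t$ by $y(\xi)=X^{-1}(X(x(t))+2(\xi-t))$. Then $y\in D_j$, its initial velocity is $2b(x(t))$, and $\varphi_i(t+\delta,y)-\varphi_i(t,x)\ge\delta$, with equality for small $\delta$ if $b(x(t))>0$. Along the stopped path the increment is at most $-\delta$. Thus $\partial_t\psi+2b\nabla\psi\ge1$ at a maximum of $\varphi_i-\psi$. At a minimum, $\partial_t\psi\le-1$ and $\partial_t\psi+2b\nabla\psi\le1$. So both functionals are viscosity $\{D_j\}$-solutions.
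\end{remark}

\section{Test functionals and the penalty functional}
\label{sec_tools}

In this section, $D$ is a compact set on which $(H.1)$ holds. For either definition, $\varphi$ is a supersolution exactly when $-\varphi$ is a subsolution for the Hamiltonian $\check H(t,x,s)=-H(t,x,-s)$. We therefore state the lemmas for subsolutions.

\subsection{Functionals of the past}

For $a\in[0,T]$ and $y\in C$, put
\[
\nu_{a,y}(t,x)=\|x(-h)-y(-h)\|^2+\int_{-h}^t(a-\xi)_+\|x(\xi)-y(\xi)\|^2\,\rd\xi .
\]
The first term has zero $ci$-derivatives, also when $h=0$. Thus $\nu_{a,y}\in\cT$. For $t\ge a$, its derivatives vanish, its value does not depend on $t$, and it is zero exactly when $\|x-y\|_a=0$.

\begin{lemma}\label{lem_past}
Let $a\in[0,T]$, and let $g\colon D\to\R$ be continuous and depend only on $x|_{[-h,a]}$.
\begin{itemize}
\item[\rm(i)] For every $\eps>0$, there is $f\in\cT$ such that $\partial_tf=0$, $\nabla f=0$ and $|f-g|\le\eps$ on $[a,T]\times D$.
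\item[\rm(ii)] If $\varphi$ is an integral $D$-subsolution on $[a,T]$, then so is $\varphi+g$.
\end{itemize}
\end{lemma}
\begin{proof}
The functionals $\nu_{a,y}(a,\cdot)$, $y\in D$, separate the points of the compact set $\{x|_{[-h,a]}:x\in D\}$. By the Stone--Weierstrass theorem, (i) holds with a polynomial in finitely many $\nu_{a,y}$. For this $f$ and any $\psi\in\cT$, we have $(\psi-f)^+=\psi^+-f$ on $[a,T]\times D$. So $\varphi+f$ is a subsolution on $[a,T]$, and (ii) follows as $\eps\to0$.
\end{proof}

\subsection{Marginal functions}

By $(H.1)$, the mapping $t\mapsto H(t,\cdot,\cdot)$ is Bochner integrable with values in the separable space of continuous functions on $D\times B(R)$. Let $E$ be the set of $t\in[0,T)$ at which the continuity and non-anticipativity in $(H.1)$ hold and
\[
\int_t^{t+\delta}\max_{D\times B(R)}|H(\xi,\cdot,\cdot)-H(t,\cdot,\cdot)|\,\rd\xi=o(\delta)\qquad\forall R>0 .
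\]
This set has full measure by Lebesgue's differentiation theorem. (Lebesgue points of the Hamiltonian are also used in \cite{Gmm}.) By uniform continuity,
\begin{equation}\label{leb}
\int_t^{t+\delta}\max_D|\cH\psi(\xi,\cdot)-\cH\psi(t,\cdot)|\,\rd\xi=o(\delta)\qquad\forall t\in E,\ \psi\in\cT .
\end{equation}

For an upper semicontinuous $\varphi$ and $\psi\in\cT$, the \emph{marginal function} of $\varphi-\psi$ is $m(t)=\max_D(\varphi-\psi)(t,\cdot)$. It is upper semicontinuous. Its lower right Dini derivative is denoted by $m'_+$. We call a function \emph{regular} if it is the sum of an absolutely continuous function and a non-decreasing one. A regular function is differentiable a.e., and its increment over an interval is at least the integral of its derivative.

\begin{lemma}\label{lem_dini}
Let $\varphi$ be an integral $D$-subsolution on $[a,T]$, and let $\psi\in\cT$. Then the marginal function $m$ of $\varphi-\psi$ is regular on $[a,T]$, and
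\begin{equation}\label{dini}
m'_+(t)+\cH\psi(t,x)\ge0
\end{equation}
for every $t\in E\cap[a,T)$ and every maximizer $x$ of $(\varphi-\psi)(t,\cdot)$.

Conversely, let $\varphi$ be upper semicontinuous. Suppose that, for every $\psi\in\cT$, the function $m$ is regular on $[0,T]$ and \eqref{dini} holds for a.e.\ $t$ with some $x\in D$. Then $\varphi$ is an integral $D$-subsolution.
\end{lemma}
\begin{proof}
Definition \ref{def_int} says that $m(t)+\int_0^t\max_D\cH\psi\,\rd\xi$ is non-decreasing. This gives regularity. It also gives the converse, since a regular function with a.e.\ non-negative derivative is non-decreasing.

To prove \eqref{dini}, fix $t_0\in E\cap[a,T)$, a maximizer $x_0$ at $t_0$, and $\eps>0$. Take $f$ from Lemma \ref{lem_past}(i) for the time $t_0$ and $g=\cH\psi(t_0,\cdot)$. Put $\nu=\nu_{t_0,x_0}$ and $\chi=\psi+\nu-(t-t_0)f$. Then $\max_D(\varphi-\chi)(t_0,\cdot)=m(t_0)$, and $\cH\chi=\cH\psi-f$ for $t\ge t_0$. By \eqref{leb},
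\[
\int_{t_0}^{t_0+\delta}\max_D\cH\chi\,\rd\xi\le\eps\delta+o(\delta).
\]
Let $x_\delta$ maximize $(\varphi-\chi)(t_0+\delta,\cdot)$. Definition \ref{def_int}, applied to $\chi$, yields
\[
m(t_0)\le m(t_0+\delta)-\nu(t_0,x_\delta)+\delta\bigl(g(x_\delta)+2\eps\bigr)+o(\delta).
\]
Since $m$ is upper semicontinuous, $\nu(t_0,x_\delta)\to0$. Hence all limit points of $x_\delta$ agree with $x_0$ on $[-h,t_0]$, and $g(x_\delta)\to g(x_0)$. Discarding $-\nu\le0$ and dividing by $\delta$, we get $m'_+(t_0)+g(x_0)\ge-2\eps$.
\end{proof}

\subsection{Penalty functional}\label{sec_pen}

Let $0<r_0<r_1$ and $\ell\in L^1_+$ satisfy
\begin{equation}\label{radii}
\int_0^T\ell(t)\,\rd t<\int_{r_0}^{r_1}\frac{\rd u}{\omega(u)} .
\end{equation}
For a sufficiently small $\eta>0$, the identity
\[
\int_{r_0+3\eta}^{\rho(t)}\frac{\rd u}{\omega(u)}=\int_0^{t_+}\Bigl(\ell(\xi)+\frac{2\eta}{\omega(r_0)}\Bigr)\rd\xi
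\]
defines a non-decreasing absolutely continuous function $\rho\colon[-h,T]\to[r_0+3\eta,r_1]$, and
\begin{equation}\label{rho}
\dot\rho\ge\ell\,\omega(\rho)+2\eta\quad\text{a.e.\ on }[0,T].
\end{equation}
We call $r\in C^1[-h,T]$ \emph{admissible} if $\rho-3\eta\le r\le\rho-\eta$. In particular, $r\ge r_0$. Approximating $\rho-2\eta$ in $W^{1,1}$ gives admissible functions with $\int_0^T|\dot r-\dot\rho|\,\rd t$ as small as desired.

For a positive continuous $r$, put $w_r(t,p)=(\|p\|-r(t))_+^2$, $p\in\R^n$, and
\begin{align*}
W_r(t,x,\tau,y)&=w_r\bigl(t,x(t)-y(\tau)\bigr)+w_r\bigl(-h,x(-h)-y(-h)\bigr)\\
&\quad+\int_{-h}^tw_r\bigl(\xi,x(\xi)-y(\xi)\bigr)\,\rd\xi .
\end{align*}

\begin{lemma}\label{lem_pen}
For every $M>0$, there are $k,R>0$ such that the following holds for every admissible $r$ and all $(t,x),(\tau,y)\in[0,T]\times D$, with $s=k\nabla_pw_r(t,x(t)-y(\tau))$.
\begin{itemize}
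\item[\rm(i)] The functional $\psi_1=kW_r(\cdot,\cdot,\tau,y)$ belongs to $\cT$, and
\[
\nabla\psi_1(t,x)=s\in B(R),\qquad\partial_t\psi_1(t,x)=-\|s\|\dot r(t)+kw_r\bigl(t,x(t)-y(t)\bigr).
\]
\item[\rm(ii)] We have $kW_r(t,x,\cdot,\cdot)=\psi_2+g$, where $g$ is a continuous functional of $y|_{[-h,t]}$, $\psi_2\in\cT$, $\partial_\tau\psi_2=0$, and $\nabla\psi_2(\tau,y)=-s$.
\item[\rm(iii)] If $kW_r(t,x,\tau,y)\le M$, then $\|x-y\|_t<\rho(t)$ and
\[
\partial_t\psi_1(t,x)\le\|s\|\bigl(2\eta-\dot r(t)\bigr)+R\|y(t)-y(\tau)\| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be the compact set of all $(t,x,\tau,y)\in([0,T]\times D)^2$ such that
\[
\|x-y\|_t\vee\|x(t)-y(\tau)\|\ge\rho(t).
\]
The continuous functional $W_{\rho-\eta}$ is positive on $Z$. Indeed, either its first term is positive, or $\|x(\xi)-y(\xi)\|\ge\rho(t)\ge\rho(\xi)$ for some $\xi\le t$, and then one of the other two terms is positive. Choose $k$ with $kW_{\rho-\eta}>M$ on $Z$, and put $R=1+4k\max_{x\in D}\|x\|_T$. Neither number depends on $r$.

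Since $r>0$, the function $w_r$ is $C^1$. Statements (i) and (ii) follow by differentiation, with $\psi_2$ equal to $k$ times the first term of $W_r$. Here $\|s\|=2kd$, where $d=(\|x(t)-y(\tau)\|-r(t))_+$.

As $W_r\ge W_{\rho-\eta}$, a point with $kW_r\le M$ lies outside $Z$. So $\|x-y\|_t<\rho(t)$ and $d<3\eta$. Because $k\|\nabla_pw_r\|\le R$ on the segment joining $x(t)-y(t)$ and $x(t)-y(\tau)$, we obtain
\[
kw_r\bigl(t,x(t)-y(t)\bigr)\le kd^2+R\|y(t)-y(\tau)\|\le2\eta\|s\|+R\|y(t)-y(\tau)\| .
\]
This proves (iii).
\end{proof}

\section{Proofs}
\label{sec_proofs}

\begin{proof}[Proof of Proposition \ref{pr_equiv}]
(i) Let $\psi\in\cT$, let $m$ be the marginal function of $\varphi-\psi$, and take $N>\sup_{[0,T]\times D}\cH\psi$. We claim that $\tilde m(t)=m(t)+Nt$ is non-decreasing. Otherwise, for some $t_2$, its maximum over $[0,t_2]$ is attained at a point $t_*<t_2$. For large $j$, the function $\tilde m(t)-j(t-t_*)_+^2$ attains its maximum over $[0,T]$ at $t_*$. Testing with $\psi-Nt+j(t-t_*)_+^2$ gives $\cH\psi\ge N$ at some point, which is impossible.

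Thus $m$ is regular. If $m$ is differentiable at $t\in(0,T)$, the standard construction (cf.\ \cite{CEL}) gives $\zeta\in C^1[0,T]$ such that $m-\zeta$ has a global maximum at $t$. Then $\zeta'(t)=m'(t)$, and testing with $\psi+\zeta$ gives \eqref{dini}. The converse part of Lemma \ref{lem_dini} applies.

(ii) Now $E=[0,T)$. Let $\varphi$ be an integral subsolution, and let $\psi$ and $(t,x)$ be as in Definition \ref{def_visc}. Multiply $\psi$ by a $C^1$ function of time that equals $1$ near $t$ and $0$ near $T$. The product belongs to $\cT$, and the corresponding marginal function satisfies $m'_+(t)\le0$. So \eqref{dini} gives $\cH\psi(t,x)\ge0$.
\end{proof}

The comparison theorems are derived from the following estimate.

\begin{proposition}\label{pr_tube}
Let $D_1,D_2$ be compact, let $(H.1)$ hold on $D=D_1\cup D_2$, and let $a\in[0,T)$. Let $\varphi_1$ be an integral $D_1$-subsolution and $\varphi_2$ an integral $D_2$-supersolution on $[a,T]$. Suppose that $0<r_0<r_1$ and $\ell,e\in L^1_+$ are such that \eqref{radii} holds, and \eqref{struct} holds for a.e.\ $t$, all $s$, and all $x\in D_1$, $y\in D_2$ with $\|x-y\|_t\le r_1$.

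Then, for any $x_0\in D_1$, $y_0\in D_2$ with $\|x_0-y_0\|_a\le r_0$, there are $x_*\in D_1$, $y_*\in D_2$ with $\|x_*-y_*\|_T\le r_1$ and
\[
\varphi_1(a,x_0)-\varphi_2(a,y_0)\le\varphi_1(T,x_*)-\varphi_2(T,y_*)+\int_a^Te\,\rd t .
\]
\end{proposition}
\begin{proof}
\textit{Step 1.} Put
\[
\Delta=\varphi_1(a,x_0)-\varphi_2(a,y_0),\quad\beta=\Delta-\int_a^Te\,\rd t-1,\quad M=\max\varphi_1-\min\varphi_2-\beta>0 .
\]
Take $\eta,\rho$ from Section \ref{sec_pen} and $k,R$ from Lemma \ref{lem_pen}. Given $\eps\in(0,1)$, choose an admissible $r$ with $R\int_0^T|\dot r-\dot\rho|\,\rd t\le\eps$. On the triangle $a\le t\le\tau\le T$, define the upper semicontinuous function
\begin{equation}\label{F}
F(t,\tau)=\beta\vee\max_{x\in D_1,\,y\in D_2}\bigl(\varphi_1(t,x)-\varphi_2(\tau,y)-kW_r(t,x,\tau,y)\bigr).
\end{equation}
Since $r\ge r_0$, we have $W_r(a,x_0,a,y_0)=0$, and so $F(a,a)\ge\Delta$. If $F(t,\tau)>\beta$, every maximizing pair satisfies $kW_r\le M$.

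\smallskip
\textit{Step 2.} We use the notation of Lemma \ref{lem_pen}. For fixed $(\tau,y)$, the maximum over $x$ in \eqref{F} is, up to a constant, the marginal function of $\varphi_1-\psi_1$. For fixed $(t,x)$, the maximum over $y$ is, up to a constant, the marginal function of $(-\varphi_2-g)-\psi_2$. By Lemma \ref{lem_past}(ii), $-\varphi_2-g$ is an integral $D_2$-subsolution on $[t,T]$ for $\check H$. This is the reason for the restriction $t\le\tau$.

The derivatives of $\psi_1$ and $\psi_2$ are bounded on $[0,T]\times D$ uniformly in the frozen variables. Hence there is a single $\mu\in L^1_+$ such that all these marginal functions become non-decreasing when a primitive of $\mu$ is added. Taking suprema, we see that
\[
G(t,\tau)=F(t,\tau)+\int_a^t\mu\,\rd\xi+\int_a^\tau\mu\,\rd\xi
\]
is non-decreasing in each variable on the triangle. Its partial Dini derivatives are Borel, since by monotonicity they can be computed along rational increments. By the theorems of Lebesgue and Fubini, both partial derivatives of $G$, and hence of $F$, exist a.e.

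\smallskip
\textit{Step 3.} Put
\[
\kappa(t,\tau)=R\max_{y\in D}\|y(t)-y(\tau)\|+\max_{D\times B(R)}|H(t,\cdot,\cdot)-H(\tau,\cdot,\cdot)| .
\]
We claim that, a.e.\ in the triangle,
\begin{equation}\label{Fineq}
(\partial_tF+\partial_\tau F)(t,\tau)\ge-e(t)-R|\dot r(t)-\dot\rho(t)|-\kappa(t,\tau).
\end{equation}
It suffices to consider an interior point at which both derivatives exist, $t,\tau\in E$, and \eqref{struct} and \eqref{rho} hold at $t$. Note that the set $E$ constructed for $D$ and $H$ is contained in the corresponding sets for $D_1$, $H$ and for $D_2$, $\check H$.

If $F(t,\tau)=\beta$, the point is a minimum of $F$, both derivatives vanish, and \eqref{Fineq} is clear. Otherwise, take a maximizing pair $(x,y)$. The two marginal functions of Step 2 associated with this pair touch $F(\cdot,\tau)$ and $F(t,\cdot)$ from below, after the constants are added. Lemma \ref{lem_dini} gives
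\[
\partial_tF\ge-\partial_t\psi_1(t,x)-H(t,x,s),\qquad\partial_\tau F\ge-\check H(\tau,y,-s)=H(\tau,y,s),
\]
with the same $s\in B(R)$. By Lemma \ref{lem_pen}(iii), $\|x-y\|_t<\rho(t)\le r_1$, so \eqref{struct} applies. Adding the inequalities and using the bound for $\partial_t\psi_1$, we get
\[
\partial_tF+\partial_\tau F\ge\|s\|\bigl(\dot r(t)-2\eta-\ell(t)\omega(\rho(t))\bigr)-e(t)-\kappa(t,\tau).
\]
Together with \eqref{rho}, this proves \eqref{Fineq}.

\smallskip
\textit{Step 4.} By Fubini's theorem, for a.e.\ $\theta\in(0,T-a)$ the following holds at $(t,t+\theta)$ for a.e.\ $t\in(a,T-\theta)$: the partial derivatives of $F$ and $G$ exist, and \eqref{Fineq} is valid. Fix such a $\theta$. For $0<\delta<\theta$, the function $\Gamma_\delta(t)=G(t,t+\theta-\delta)$ is non-decreasing on $[a,T-\theta+\delta]$, with values between $G(a,a)$ and $G(T,T)$. Hence
\[
\int_a^{T-\theta}\frac{\Gamma_\delta(t+\delta)-\Gamma_\delta(t)}{\delta}\,\rd t\le G(T,T)-G(a,a).
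\]
The integrand is non-negative and equals
\[
\frac{G(t+\delta,t+\theta)-G(t,t+\theta)}{\delta}+\frac{G(t,t+\theta)-G(t,t+\theta-\delta)}{\delta}.
\]
Letting $\delta\to0$ and applying Fatou's lemma and \eqref{Fineq}, we obtain
\[
G(T,T)-G(a,a)\ge\int_a^{T-\theta}\bigl(\mu(t)+\mu(t+\theta)-\kappa(t,t+\theta)\bigr)\,\rd t-\int_a^Te\,\rd t-\eps .
\]
As $\theta\to0$, the integral of $\kappa(t,t+\theta)$ tends to zero. This follows from equicontinuity of $D$ and the $L^1$-continuity of translations of Bochner integrable functions. The terms with $\mu$ cancel in the limit, and therefore
\[
F(T,T)\ge F(a,a)-\int_a^Te\,\rd t-\eps\ge\Delta-\int_a^Te\,\rd t-\eps>\beta .
\]
A maximizing pair $(x,y)$ at $(T,T)$ thus satisfies $\|x-y\|_T\le r_1$ and
\[
\varphi_1(T,x)-\varphi_2(T,y)\ge\Delta-\int_a^Te\,\rd t-\eps .
\]
We conclude by letting $\eps\to0$ and using compactness and semicontinuity.
\end{proof}

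\begin{proof}[Proof of Theorem \ref{th_comp}]
For $t=T$ there is nothing to prove. Let $t<T$, let $x,y$ be as in \eqref{comp}, and let $\eps>0$. Take $\bar r,\ell,e$ from $(H.2)$. For each $r_1\in(0,\bar r]$, condition \eqref{osgood} provides $r_0$ satisfying \eqref{radii}. Apply Proposition \ref{pr_tube} with $a=t$ and let $r_1\to0$. Along a subsequence, $x_*$ and $y_*$ converge to the same path $z\in D_1\cap D_2$. By semicontinuity,
\[
\varphi_1(t,x)-\varphi_2(t,y)\le\varphi_1(T,z)-\varphi_2(T,z)+\eps\le\eps .
\]
This proves the theorem. The argument also shows that \eqref{comp} holds for $t\ge a$ if $\varphi_1,\varphi_2$ are a subsolution and a supersolution only on $[a,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_lip}]
We apply Theorem \ref{th_comp} to the truncated Hamiltonian
\[
\tilde H(t,x,s)=\bigl(H(t,x,s)\wedge(L-\|s\|)\bigr)\vee(-L).
\]
It satisfies $(H.1)$ on $D=D_1\cup D_2$, is bounded by $L$ in absolute value, and equals $-L$ for $\|s\|\ge2L$. Let $e_{\bar r}(t)$ be the supremum of $|\tilde H(t,x,s)-\tilde H(t,y,s)|$ over $s\in B(2L)$ and $x,y\in D$ with $\|x-y\|_t<2\bar r$. For a.e.\ $t$ it can be computed over countable dense sets, so it is measurable. By $(H.1)$ and compactness, $e_{\bar r}(t)\to0$ a.e.\ as $\bar r\to0$. By dominated convergence, $\tilde H$ satisfies $(H.2)$ with $\ell=0$.

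Let $\psi\in\cT$, let $m$ be the marginal function of $\varphi_1-\psi$, and let $x$ be a maximizer at $t<T$. Using $z_{t,x,v}$ as a competitor at time $t+\delta$, we deduce from \eqref{lip} that
\[
m'_+(t)+\partial_t\psi(t,x)+L+\langle\nabla\psi(t,x),v\rangle\ge0\qquad\forall v\in B(1).
\]
So, for $t\in E$, inequality \eqref{dini} holds with the Hamiltonian $L-\|s\|$ as well as with $H$. It therefore holds with $\tilde H\ge H\wedge(L-\|s\|)$. As $m$ is regular, Lemma \ref{lem_dini} shows that $\varphi_1$ is a subsolution for $\tilde H$.

Likewise, the competitor $z_{t,y,0}$ shows that \eqref{dini} holds for $-\varphi_2$ with the constant Hamiltonian $L$, and hence with $\check H\wedge L$. Since $\tilde H\le H\vee(-L)$, it follows that $\varphi_2$ is a supersolution for $\tilde H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_solv}]
We show that each of (a) and (b) is equivalent to the following property.
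\begin{itemize}
\item[(c)] For every $\psi\in\cT$, the functional $\psi^-$ is an integral $D$-subsolution.
\end{itemize}

\textit{Step 1: {\rm(b)} implies {\rm(c)}.} The set $E$ for $H$ is contained in the corresponding set for every $H_s$. Let $\psi,\chi\in\cT$ and $m(t)=\max_D(\psi-\chi)(t,\cdot)$. This is the marginal function of $0-(\chi-\psi)$, so it is regular by (b). Let $t\in E$ and let $x$ be a maximizer. Lemma \ref{lem_dini} for $H_s$ with $s=\nabla\psi(t,x)$ gives
\[
m'_+(t)\ge\cH\psi(t,x)-\cH\chi(t,x)\ge\min_D\cH\psi(t,\cdot)-\max_D\cH\chi(t,\cdot).
\]
Hence $\max_D(\psi^--\chi^+)(t,\cdot)$ is non-decreasing.

\smallskip
\textit{Step 2: {\rm(c)} implies {\rm(b)}.} Fix $s\in\R^n$ and $\chi\in\cT$, and put $m(t)=\max_D(-\chi)(t,\cdot)$. Property (c) with $\psi=0$ shows that $m$ is regular. Let $t_0\in E$, let $x_0$ be a maximizer at $t_0$, and let $\eps>0$. Take $f$ from Lemma \ref{lem_past}(i) for the time $t_0$ and $g=H(t_0,\cdot,s)$, and put
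\[
\psi(t,x)=\langle s,x(t)\rangle-(t-t_0)f(t,x).
\]
Then $|\cH\psi(t_0,\cdot)|\le\eps$ on $D$. The marginal function of $\psi^--(\psi+\chi)$ is $m(t)+\int_t^T\min_D\cH\psi\,\rd\xi$. By \eqref{leb}, its lower right derivative at $t_0$ is at most $m'_+(t_0)+\eps$. So Lemma \ref{lem_dini} gives
\begin{align*}
0&\le m'_+(t_0)+\eps+\cH(\psi+\chi)(t_0,x_0)\\
&\le m'_+(t_0)+\partial_t\chi(t_0,x_0)+H_s\bigl(t_0,x_0,\nabla\chi(t_0,x_0)\bigr)+2\eps .
\end{align*}
Letting $\eps\to0$ and using the converse part of that lemma, we obtain (b).

\smallskip
\textit{Step 3: {\rm(c)} implies {\rm(a)}.} Let $u$ be the supremum of all integral $D$-subsolutions $w$ with $w(T,\cdot)\le\sigma$. Given $\eps>0$, Lemma \ref{lem_past}(i) provides $f\in\cT$ with $|f(T,\cdot)-\sigma|\le\eps$ on $D$. By (c), $f^--\eps$ is one of the functionals $w$. By Definition \ref{def_int}, each $w$ satisfies $w\le f^++\eps$. Thus $u$ is bounded, and its upper and lower semicontinuous envelopes $u^*$ and $u_*$ both equal $\sigma$ at $t=T$.

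For $\psi\in\cT$, the function $t\mapsto\sup_D(u-\psi^+)(t,\cdot)$ is a supremum of non-decreasing functions. Its upper semicontinuous envelope is therefore non-decreasing, and it equals $\max_D(u^*-\psi^+)(t,\cdot)$ by compactness of $D$. Hence $u^*$ is a subsolution, and $u=u^*$.

Now let $\psi\in\cT$, $t_2\in(0,T]$, and $\lambda=\min_D(u_*-\psi^-)(t_2,\cdot)$. Put $w=u\vee(\psi^-+\lambda)$ for $t\le t_2$ and $w=u$ for $t\ge t_2$. The two formulas agree at $t_2$, so $w$ is upper semicontinuous and $w(T,\cdot)=\sigma$. The monotonicity required of a subsolution holds on $[0,t_2]$ by (c), and it holds on $[t_2,T]$. So $w$ is a subsolution, and $w\le u$. Since $\psi^-$ is continuous, $\psi^-+\lambda\le u_*$ for $t<t_2$. This means that $u_*$ is a supersolution. Theorem \ref{th_comp} gives $u\le u_*$, so $u$ is a solution.

\smallskip
\textit{Step 4: {\rm(a)} implies {\rm(c)}.} Let $\psi,\chi\in\cT$ and $0\le t_1<t_2\le T$. Let $u_0$ be the solution with zero terminal values, and put $g=(\psi^--u_0)(t_2,\cdot)$. By Theorem \ref{th_comp}, $g$ depends only on $x|_{[-h,t_2]}$. Let $u$ be the solution with terminal values $g$. By Lemma \ref{lem_past}(ii) and comparison on $[t_2,T]$, we have $u=u_0+g$ on this interval. In particular, $u=\psi^-$ at time $t_2$. As $u$ is a supersolution, $\psi^-\le u$ at time $t_1$. As $u$ is a subsolution,
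\begin{align*}
\max_D(\psi^--\chi^+)(t_1,\cdot)&\le\max_D(u-\chi^+)(t_1,\cdot)\\
&\le\max_D(u-\chi^+)(t_2,\cdot)=\max_D(\psi^--\chi^+)(t_2,\cdot).
\end{align*}
This is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_global}]
By continuity and density, it suffices to consider $a<T$ and $x_0\in D\in\cD_1$. For $j\in\mathbb N$, choose $\delta_j\in(0,1/j)$ with $\int_{\delta_j}^{1/j}\rd u/\omega(u)>j$. Then choose $D^j\in\cD_2$ and $y_j\in D^j$ with $\|x_0-y_j\|_T\le\delta_j$.

We need \eqref{struct} with functions $\ell,e$ that do not depend on $j$. Let $K_0=\{x(\cdot\wedge t):t\in[0,T],\,x\in D\}$. Let $K_j$ consist of the paths $y(\cdot\wedge t)$, $t\in[0,T]$, $y\in D^j$, at distance at most $1/j$ from $K_0$. Each of these sets is compact, and the sets $K_j$ approach $K_0$, so $K=\bigcup_{j\ge0}K_j$ is compact. Given $\eps>0$, take $\bar r,\ell,e$ from $(H.2)$ for $K$.

Let $j>1/\bar r$ and $j>\int_0^T\ell\,\rd t$. If $x\in D$, $y\in D^j$ and $\|x-y\|_t\le1/j$, then $x(\cdot\wedge t)$ and $y(\cdot\wedge t)$ belong to $K$. By the non-anticipativity in $(H.1)$ on $D\cup D^j\cup K$, inequality \eqref{struct} holds for a.e.\ $t$ and all such $x,y$. Proposition \ref{pr_tube} with $r_0=\delta_j$, $r_1=1/j$ now gives $x_j^*\in D$ and $y_j^*\in D^j$ with $\|x_j^*-y_j^*\|_T\le1/j$ and
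\[
\varphi_1(a,x_0)-\varphi_2(a,y_j)\le\varphi_1(T,x_j^*)-\varphi_2(T,y_j^*)+\eps .
\]
Along a subsequence, $x_j^*$ and $y_j^*$ have a common limit. By continuity, $\varphi_1(a,x_0)-\varphi_2(a,x_0)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_wp}]
We use the chain rule: if $\psi\in\cT$ and $y$ is absolutely continuous on $[t,T]$, then
\begin{equation}\label{chain}
\psi(\tau,y)-\psi(t,y)=\int_t^\tau\bigl(\partial_t\psi(\xi,y)+\langle\nabla\psi(\xi,y),\dot y(\xi)\rangle\bigr)\,\rd\xi,\qquad\tau\in[t,T].
\end{equation}
Indeed, if $y$ is Lipschitz on $[t,T]$, the continuous function $\psi(\cdot,y)$ has bounded right Dini derivatives there. So it is Lipschitz, and its derivative is a.e.\ the integrand. The general case follows by approximating $\dot y$ in $L^1$ by bounded functions.

\smallskip
\textit{Step 1.} For a compact set $K$, let $\hat K$ be the union of the sets $Y(t,x)$ over $(t,x)\in[0,T]\times K$. It is bounded by Gronwall's inequality, and hence equicontinuous. It is closed, because the velocity constraint passes to uniform limits in its integrated form. Thus $\hat K$ is compact. Also $K\subset\hat K$, and $Y(t,y)\subset\hat K$ for all $(t,y)\in[0,T]\times\hat K$. In particular, $\hat K$ is closed under stopping.

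To prove invariance, fix $s\in\R^n$, $\psi\in\cT$, $t<\tau$, and $\eps>0$. Let $x$ minimize $\psi(t,\cdot)$ over $\hat K$. By the Carath\'eodory existence theorem for delay equations \cite{HV} and the linear growth of the right-hand side, there is $y\in Y(t,x)$ with
\[
\dot y(\xi)=-c(\xi)(1+\|y\|_\xi)\frac{\nabla\psi(\xi,y)}{\|\nabla\psi(\xi,y)\|+\eps}\quad\text{a.e.\ on }[t,T].
\]
By $(H.3)$,
\[
\langle\nabla\psi,\dot y\rangle\le-c(\xi)(1+\|y\|_\xi)(\|\nabla\psi\|-\eps)\le H_s(\xi,y,\nabla\psi)+\eps c(\xi)(1+\|y\|_\xi).
\]
Substituting this into \eqref{chain} and letting $\eps\to0$, we get
\[
\min_{\hat K}\psi(\tau,\cdot)\le\min_{\hat K}\psi(t,\cdot)+\int_t^\tau\max_{z\in\hat K}\bigl(\partial_t\psi(\xi,z)+H_s(\xi,z,\nabla\psi(\xi,z))\bigr)\,\rd\xi .
\]
So the zero functional is a subsolution for $H_s$, and $\hat K$ is invariant.

\smallskip
\textit{Step 2.} Theorem \ref{th_solv} gives a solution with terminal values $\sigma$ on each invariant compact set. By Theorem \ref{th_comp}, these solutions agree on intersections and define a non-anticipative functional $\varphi$ on $[0,T]\times C$. By Step 1, $\varphi$ is continuous on every compact subset of this metric space, and is therefore continuous. This proves (i). Statement (ii) follows from Theorem \ref{th_comp} applied to $D$ and $\hat D$ in both orders.

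\smallskip
\textit{Step 3.} Let $u$ be a minimax solution with terminal values $\sigma$, let $D=\hat K$, and let $m$ be the marginal function of $u-\psi$ on $D$, where $\psi\in\cT$. For $t<\tau$, take a maximizer $x$ at $t$. Choose $y\in Y(t,x)$ for which \eqref{minimax}, written for $u$, is non-negative with $s=\nabla\psi(t,x)$. Note that $s=\nabla\psi(t,y)$. By \eqref{chain} and $(H.3)$,
\[
m(\tau)-m(t)+\int_t^\tau\max_D\cH\psi\,\rd\xi\ge-2\int_t^\tau c(\xi)(1+\|y\|_\xi)\|\nabla\psi(\xi,y)-\nabla\psi(t,y)\|\,\rd\xi .
\]
Sum these inequalities over a partition of a given interval. Since $\nabla\psi$ is uniformly continuous on $[0,T]\times D$, the sum of the right-hand sides tends to zero with the mesh. So $u$ is an integral $D$-subsolution, and symmetrically it is a supersolution. By (ii), $u=\varphi$ on $[0,T]\times D$. As $K$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
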